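# A short proof of the law of the iterated logarithm for stabilizing functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krebs proved the law of the iterated logarithm (LIL) for stabilizing functionals of Poisson and binomial processes on growing cubes. We give a short proof under weaker hypotheses. We tile space with cubes whose side is about the square root of their distance from the origin. The values of the functional on different tiles are independent, and one application of Burkholder's inequality controls the error from all the cuts together. The proof also gives an almost sure approximation by Brownian motion in every dimension.

## 1. Statement and previous work

### Setting

Let $H$ be a measurable, translation invariant real function of finite subsets of $\mathbb R^d$. Let $\mathcal P$ be a Poisson process of unit intensity, and put
$$\Lambda_\ell=[-\ell/2,\ell/2]^d,\qquad W_n=\Lambda_{n^{1/d}},\qquad \mathcal P_n=\mathcal P\cap W_n,\qquad N_n=\#\mathcal P_n .$$
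A *cube* means a translate of some $W_n$, $n\ge1$.

The binomial processes are coupled to $\mathcal P$ as in [10]. List $\mathcal P_n$ in uniformly random order and continue the list with independent uniform points of $W_n$. This gives i.i.d. uniform points $Y_{n,1},Y_{n,2},\dots$, independent of $N_n$. Put $\mathcal U_{n,m}=\{Y_{n,1},\dots,Y_{n,m}\}$, so that $\mathcal P_n=\mathcal U_{n,N_n}$. Nothing further is assumed about the joint law of the lists for different $n$.

Write $D_xf(\mu)=f(\mu\cup\{x\})-f(\mu)$, and let $b(x,r)$ be the closed ball. A locally finite set $\mu$ is *$r$-stable at $x$* if
$$D_xH\big((\mu\cap b(x,r))\cup A\big)$$
has the same value for all finite $A\subset\mathbb R^d\setminus b(x,r)$. This property depends only on $\mu\cap b(x,r)$ and persists when $r$ increases. We take the probability space to be complete.

Fix $q>p_0:=\max(2d,4)$. The hypotheses are:

- **(H1)** $\mathbb P(\mathcal P\text{ is not $r$-stable at }0)\le Ce^{-cr}$ for all $r>0$.
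- **(H2)** $\|D_xH(\mathcal P_n)\|_q\le C$ for all $n$ and $x\in W_n$.
- **(H3)** $\|D_xH(\mathcal U_{n,m})\|_q\le C$ for all $n$, $x\in W_n$ and $n/2\le m\le 3n/2$.

Both of Krebs's models (M1) and (M2) satisfy all three; see Section 7. Throughout, $C,c,\varepsilon$ are positive constants that may change from line to line.

By (H1), the limit $\xi_x=\lim_{r\to\infty}D_xH(\mathcal P\cap b(x,r))$ exists a.s. By (H2) and Fatou's lemma it lies in $L^q$. Put $\alpha=\mathbb E\xi_0$.

For $z\in\mathbb Z^d$, call $Q_z=z+\Lambda_1$ a *cell*. Let $\mathcal P^z$ be $\mathcal P$ with its points in $Q_z$ independently resampled. Let $\mathcal F_z$ and $\mathcal F_{z-}$ be generated by the points in the cells $Q_y$ with $y\preceq z$ and $y\prec z$ respectively, in lexicographic order. Define
$$\Delta_z(W)=H(\mathcal P\cap W)-H(\mathcal P^z\cap W),\qquad \Delta_z=\lim_n\Delta_z(W_n),\qquad \sigma^2=\mathbb E\big[\mathbb E[\Delta_0\mid\mathcal F_0]^2\big].$$
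Lemma 2 shows that the limit exists in $L^2$. In the notation of [10], $\xi_0=\mathfrak D_0(\mathcal P,\infty)$ and $\Delta_0=\Delta(0,\infty)$.

**Theorem.** *Assume (H1) and (H2).*

*(a) There are $\varepsilon>0$ and, on an extension of the probability space, a standard Brownian motion $B$ such that*
$$H(\mathcal P_n)-\mathbb EH(\mathcal P_n)=B(\sigma^2n)+O(n^{1/2-\varepsilon})\quad\text{a.s.}$$

*(b) The number $\tau^2:=\sigma^2-\alpha^2$ is nonnegative. If $\xi_0$ is not a.s. constant, then $\sigma^2\ge\tau^2>0$.*

*(c) If (H3) also holds, then (a) holds with $\mathcal U_{n,n}$ and $\tau$ in place of $\mathcal P_n$ and $\sigma$.*

The classical LIL for a Gaussian random walk then gives, almost surely and for either sign,
$$\limsup_{n\to\infty}\pm\frac{H(\mathcal P_n)-\mathbb EH(\mathcal P_n)}{\sqrt{2n\log\log n}}=\sigma,\qquad 
\limsup_{n\to\infty}\pm\frac{H(\mathcal U_{n,n})-\mathbb EH(\mathcal U_{n,n})}{\sqrt{2n\log\log n}}=\tau .$$
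Together with (b), this is the main result of [10], namely its Theorems 2.1 and 2.2, including the values and positivity of the constants.

### Previous work

Penrose and Yukich [12] proved the central limit theorem for stabilizing functionals and the positivity of $\tau$. Baryshnikov, Eichelsbacher, Schreiber and Yukich [1] used moderate deviations to prove LILs for packing, germ–grain and nearest neighbour models, with the upper bound only for binomial input. Sakihara and Tsunoda [14] treat the sparse regime.

The only proof I know of the general result is that of Krebs [10]. He approximates the functional by sums of a stationary random field. For that field he proves a covariance inequality, a Berry–Esseen bound and a maximal inequality, and then the two halves of the LIL. The binomial case uses a combinatorial expansion of a high moment, carried out for each model. Positivity of $\tau$ is quoted from [12].

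Bonnerjee and Karmakar [5] recently proved a strong approximation with sharp polynomial rate for stationary functions of i.i.d. lattice fields. It offers another route to the random field step, through a considerably more elaborate Gaussian coupling.

### What is new

- The Poisson case is reduced directly to independent summands. No limit theorem or maximal inequality for a dependent field is proved or quoted.
- One martingale and the Cauchy–Schwarz inequality replace the moment expansion in the binomial case.
- One application of the Mecke formula gives both the value and the positivity of $\tau$.
- The two models are handled together, and stabilization near the boundary of the window is not needed. The binomial case needs moments of order above $\max(2d,4)$, whereas the order required in [10] exceeds $\max(4d,12)$.
- We obtain a strong invariance principle on the windows $W_n$, which [10] leaves open. We do not optimize $\varepsilon$, and we do not treat the separate results of [10, Section 2.1] on cylinders.

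Several ingredients are borrowed. The lexicographic martingale and the Poisson–binomial coupling come from [9, 12]. Bounding the boundary error of a single window by Burkholder's inequality is from [10]. Growing blocks and Skorokhod embedding are classical tools for strong approximation [13]. Blocking for random fields appears in [2], and [5] also uses a fixed partition into cubes.

## 2. Standard tools

Fix exponents $p_0<p<s<q$.

**(I) Burkholder's inequality** [7, Theorem 2.10], followed by Minkowski's inequality. Martingale differences satisfy
$$\Big\|\sum_i Z_i\Big\|_p^2\le C_p\sum_i\|Z_i\|_p^2.$$

**(II) Local summands.** Let $J\subset\mathbb Z^d$ be finite and $R\ge1$. Suppose that each $Z_z$ is centred, is determined by $\mathcal P\cap b(z,R)$, and satisfies $\|Z_z\|_p\le C$. Then $\|\sum_{z\in J}Z_z\|_p\le CR^d\sqrt{\#J}$. Indeed, the summands within each residue class modulo $\lceil2R\rceil+1$ are independent, so (I) applies to each class.

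**(III) Markov and Borel–Cantelli.** If $\|Z_n\|_p\le Cn^a$, then $Z_n=O(n^{a'})$ a.s. for every $a'>a+1/p$.

**(IV) Skorokhod embedding** [4, Section 37]. Let $Z_i$ be independent and centred, with finite fourth moments. There are a Brownian motion $B$ and independent variables $\theta_i\ge0$ such that
$$Z_1+\dots+Z_m=B(\theta_1+\dots+\theta_m),\qquad \mathbb E\theta_i=\mathbb EZ_i^2,\qquad \mathbb E\theta_i^2\le4\,\mathbb EZ_i^4 .$$
By the transfer theorem [8, Theorem 6.10], they can be realized on an extension of the given probability space.

**(V) Kolmogorov's strong law** [6, Section 2.5]. If the $\theta_i$ are independent, $0<a_i\uparrow\infty$, and $\sum_i\operatorname{Var}(\theta_i)/a_i^2<\infty$, then $\sum_{i\le m}(\theta_i-\mathbb E\theta_i)=o(a_m)$ a.s.

**(VI) The Mecke formula** [11, Theorem 4.1]. When either side converges absolutely,
$$\mathbb E\sum_{x\in\mathcal P}f(x,\mathcal P\setminus\{x\})=\int\mathbb Ef(x,\mathcal P)\,dx.$$

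## 3. The boundary estimate

By Hölder's inequality and (H1), if $\|Z\|_q\le C$ and $Z$ vanishes whenever $\mathcal P$ is $r$-stable at $x$, then
$$\|Z\|_s\le Ce^{-cr}.\tag{1}$$
For a cube $W$, write $H_W(\mu)=H(\mu\cap W)$. By (H2) and (1),
$$\|D_xH_W(\mathcal P)-\xi_x\|_s\le Ce^{-c\operatorname{dist}(x,W^c)}\qquad(x\in\mathbb R^d).\tag{2}$$
For $x\notin W$, this holds because $D_xH_W=0$.

The first lemma passes from adding one point to emptying a cube.

**Lemma 1.** *For a cube $K$ of volume $\lambda$ and a measurable function $f$,*
$$\|f(\mathcal P)-f(\mathcal P\setminus K)\|_p\le C_\lambda\sup_{x\in K}\|D_xf(\mathcal P)\|_s .$$

*Proof.* Call the supremum $a$. Write $\mathcal P\cap K=\{V_1,\dots,V_N\}$, with i.i.d. uniform points $V_i$ and an independent Poisson variable $N$. Put $\pi_k=\mathbb P(N=k)$ and
$$Z_k=D_{V_{k+1}}f\big((\mathcal P\setminus K)\cup\{V_1,\dots,V_k\}\big).$$
Then $Z_k$ is independent of $N$, and restricting to $\{N=k\}$ shows that $\pi_k\mathbb E|Z_k|^s\le a^s$. Also $\mathbb P(N>k)\le\mathbb E\binom Nk=e^\lambda\pi_k$. The difference to be estimated equals $\sum_{k\ge0}Z_k\mathbf 1_{\{N>k\}}$. Its $L^p$ norm is therefore at most $ae^{\lambda/p}\sum_k\pi_k^{1/p-1/s}$, and this series converges. ∎

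Taking $K=W$ and $f=H_W$ shows that $H_W(\mathcal P)\in L^p$. Define
$$X(W)=H_W(\mathcal P)-\mathbb EH_W(\mathcal P),\qquad I(W)=\{z:|Q_z\cap W|>0\},$$
$$F_z(W)=\mathbb E[\Delta_z(W)\mid\mathcal F_z]=\mathbb E[H_W(\mathcal P)\mid\mathcal F_z]-\mathbb E[H_W(\mathcal P)\mid\mathcal F_{z-}].$$
The cells are independent, and $H_W(\mathcal P)$ depends only on those indexed by $I(W)$. Telescoping gives
$$X(W)=\sum_{z\in I(W)}F_z(W).\tag{3}$$

**Lemma 2.** *The limit $\Delta_z$ exists in $L^p$. Put $F_z=\mathbb E[\Delta_z\mid\mathcal F_z]$. Every cube $W$ of side $\ell$ satisfies*
$$\sum_{z\in I(W)}\|F_z(W)-F_z\|_p^2\le C\ell^{d-1},\tag{4}$$
$$\|X(W)\|_p^2\le C\ell^d,\qquad |\mathbb EX(W)^2-\sigma^2\ell^d|\le C\ell^{d-1}.\tag{5}$$

*Proof.* Let $\rho_z(W)=\operatorname{dist}(Q_z,W^c)$. For two cubes $W,W'$, use Lemma 1 with $K=Q_z$ and $f=H_W-H_{W'}$. Apply it to both $\mathcal P$ and $\mathcal P^z$, which agree outside $Q_z$. With (2), this gives
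$$\|\Delta_z(W)-\Delta_z(W')\|_p\le Ce^{-c\rho_z(W)}+Ce^{-c\rho_z(W')}.$$
Hence $\Delta_z(W')$ converges in $L^p$ as $\rho_z(W')\to\infty$, to a limit that does not depend on the sequence of cubes. By translation invariance, all $F_z$ have the law of $F_0$. Moreover,
$$\|F_z(W)-F_z\|_p\le Ce^{-c\rho_z(W)}.$$
It follows that $\|F_z(W)\|_p\le C$ and $|\mathbb EF_z(W)^2-\sigma^2|\le Ce^{-c\rho_z(W)}$.

For $j\ge1$, at most $Cj\ell^{d-1}$ sites of $I(W)$ have $\rho_z(W)\le j$. So $\sum_{z\in I(W)}e^{-c\rho_z(W)}\le C\ell^{d-1}$, which proves (4). Since $\#I(W)=\ell^d+O(\ell^{d-1})$, the two bounds in (5) follow from (3), by (I) and by orthogonality respectively. ∎

## 4. The Poisson case: proof of (a)

**Step 1: the tiling.** For each $k\ge0$, cut the shell between $\Lambda_{9^k}$ and $\Lambda_{9^{k+1}}$ into cubes of the form $3^kQ_z$. These cubes, together with $Q_0$, are the *tiles*. Each tile is a union of cells. The variables $X(T)$, with $T$ ranging over the tiles, are independent.

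Let $L$ be an odd positive integer. A tile that meets the interior of $\Lambda_L$ has side $\ell(T)\le\sqrt L$. Let $J_L$ index the cells of $\Lambda_L$ whose tile is not contained in $\Lambda_L$. These cells lie within distance $\sqrt L$ of $\partial\Lambda_L$. Therefore
$$\#J_L\le CL^{d-1/2},\qquad \sum_{T\subset\Lambda_L}\ell(T)^{d-1}\le1+\sum_{k:\,9^k<L}9^{(k+1)d}\,3^{-k}\le CL^{d-1/2}.\tag{6}$$

**Step 2: reduction to independent summands.** Put
$$M_L=\sum_{z\in I(\Lambda_L)}F_z,\qquad S_L=\sum_{T\subset\Lambda_L}X(T).$$
Let $L(n)$ be the least odd integer that is at least $n^{1/d}$. Then $I(W_n)=I(\Lambda_{L(n)})$, so (3) gives
$$X(W_n)-M_{L(n)}=\sum_{z\in I(W_n)}\big(F_z(W_n)-F_z\big),$$
$$M_L-S_L=\sum_{T\subset\Lambda_L}\ \sum_{z\in I(T)}\big(F_z-F_z(T)\big)+\sum_{z\in J_L}F_z .$$

On each right-hand side, every site $z$ occurs once. Its term is $\mathcal F_z$-measurable and has mean zero given $\mathcal F_{z-}$, whichever tile contains $z$. Thus each right-hand side, arranged in lexicographic order, is a single sum of martingale differences. By (I), (4) and (6),
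$$\|X(W_n)-M_{L(n)}\|_p\le Cn^{1/2-1/(2d)},\qquad \|M_L-S_L\|_p\le CL^{d/2-1/4}.$$
Apply (III) to the first bound along $n$, using $p>2d$. Apply it to the second along $L$, using $p>4$. We obtain
$$X(W_n)=S_{L(n)}+O(n^{1/2-\varepsilon})\quad\text{a.s.}\tag{7}$$

**Step 3: the independent sum.** List the tiles $T_1,T_2,\dots$ so that $L_i=\min\{L\text{ odd}:T_i\subset\Lambda_L\}$ is nondecreasing. Applying (IV) to the $X(T_i)$ gives
$$S_L=B(t_L),\qquad t_L=\sum_{i:\,L_i\le L}\theta_i .$$
By (5) and (6), $\mathbb Et_L=\sigma^2L^d+O(L^{d-1/2})$.

Since $p>4$, (5) also gives $\operatorname{Var}\theta_i\le C|T_i|^2$. The tiles of shell $k$ have $|T_i|=9^{kd/2}$ and $L_i>9^k$, and their total volume is at most $9^{(k+1)d}$. Hence
$$\sum_i\frac{\operatorname{Var}\theta_i}{L_i^{8d/5}}\le C\sum_{k\ge0}9^{kd(3/2-8/5)}<\infty .$$
By (V), $t_L-\mathbb Et_L=o(L^{4d/5})$ a.s. Also $L(n)^d=n+O(n^{1-1/d})$. So almost surely, for all large $n$,
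$$|t_{L(n)}-\sigma^2n|\le h_n:=n^{1-1/(6d)}.$$

By the reflection principle,
$$\mathbb P\Big(\sup_{t\ge0,\ |t-\sigma^2n|\le h_n}|B(t)-B(\sigma^2n)|>\sqrt{h_n}\log n\Big)\le Ce^{-c\log^2n}.$$
This is summable, so $S_{L(n)}=B(\sigma^2n)+O(\sqrt{h_n}\log n)$ a.s. Together with (7), this proves (a). ∎

## 5. The constants: proof of (b)

Let $g(\mu)$ be a bounded measurable function of $\mu\cap b(0,R)$, for some $R$. Put
$$\delta_n=\sum_{x\in\mathcal P_n}g\big((\mathcal P\setminus\{x\})-x\big)-\int_{W_n}g(\mathcal P-x)\,dx .$$
By (VI), the contribution of each cell to $\delta_n$ is centred. So (II) gives $\|\delta_n\|_2\le C_g\sqrt n$. By (VI) again, and then (2),
$$\frac1n\mathbb E[X(W_n)\delta_n]=\frac1n\int_{W_n}\mathbb E\big[g(\mathcal P-x)D_xH(\mathcal P_n)\big]\,dx\ \longrightarrow\ \mathbb E[g(\mathcal P)\xi_0].\tag{8}$$

Suppose that $\sigma=0$. Then (5) and Cauchy–Schwarz show that the limit in (8) is zero for every $g$. Thus $\mathbb E[\xi_0\mid\mathcal P\cap b(0,R)]=0$ for every $R$. Letting $R\to\infty$, we conclude that
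$$\sigma=0\quad\Longrightarrow\quad\xi_0=0\ \text{ a.s.}\tag{9}$$

For general $\sigma$, taking $g=1$ in (8) gives $n^{-1}\operatorname{Cov}(H(\mathcal P_n),N_n)\to\alpha$. The functional
$$\widetilde H(\mu)=H(\mu)-\alpha\,\#\mu$$
satisfies the same hypotheses as $H$, and its limiting add-one cost is $\xi_0-\alpha$. By (5), its variance constant is
$$\widetilde\sigma^2=\lim_n n^{-1}\operatorname{Var}\big(H(\mathcal P_n)-\alpha N_n\big)=\sigma^2-2\alpha^2+\alpha^2=\tau^2 .$$
Hence $\tau^2\ge0$. By (9) applied to $\widetilde H$, $\tau=0$ forces $\xi_0=\alpha$ a.s. ∎

## 6. The binomial case: proof of (c)

Replacing $H$ by $\widetilde H$ does not change $H(\mathcal U_{n,n})-\mathbb EH(\mathcal U_{n,n})$. We may therefore assume that $\alpha=0$ and $\sigma=\tau$. By (a), it suffices to show that
$$R_n=H(\mathcal P_n)-H(\mathcal U_{n,n})$$
is $O(n^{1/2-\varepsilon})$ a.s., and that $\mathbb ER_n=O(n^{1/2-\varepsilon})$.

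Take $n$ large and write $\mathcal U_m,Y_m,N$ for $\mathcal U_{n,m},Y_{n,m},N_n$. Put
$$k=\sqrt n\log n,\qquad r=\lceil\log^2n\rceil,\qquad G=\{|N-n|\le k\}.$$
Let $\lesssim$ denote an inequality up to a constant times a fixed power of $\log n$. We first prove
$$\|\mathbf 1_GR_n\|_p\lesssim n^{1/2-1/p_0}.\tag{10}$$

**Step 1: insert the points one at a time.** For $|m-n|\le k$, let
$$A_m=\mathbb E[H(\mathcal U_{m+1})-H(\mathcal U_m)\mid Y_1,\dots,Y_m]=\frac1n\int_{W_n}D_xH(\mathcal U_m)\,dx .$$
The variables $H(\mathcal U_{m+1})-H(\mathcal U_m)-A_m$ are martingale differences. They are bounded in $L^p$ by (H3), and are independent of $N$. Condition on $N$, sum them between $n$ and $N$, and apply (I):
$$\|\mathbf 1_GR_n\|_p\le C\sqrt k+\sum_{|m-n|\le k}\|\mathbf 1_GA_m\|_p .$$
Since $p_0\ge4$, (10) will follow from $\|\mathbf 1_GA_m\|_p\lesssim n^{-1/p_0}$, uniformly in these $m$.

**Step 2: bound $A_m$.** Put $Z_x=D_xH(\mathcal U_m)-\xi_x$, so that $\|Z_x\|_q\le C$. Let $K$ be the random set of $x\in W_n$ within distance $r$ of $\partial W_n$ or of a point of $\mathcal U_m\triangle\mathcal P_n$. Split
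$$A_m=\frac1n\int_KZ_x\,dx+\frac1n\int_{W_n\setminus K}Z_x\,dx+\frac1n\int_{W_n}\xi_x\,dx .$$

*First term.* On $G$, the set $\mathcal U_m\triangle\mathcal P_n$ has at most $2k$ points. Hence
$$|K|/n\le C(rn^{-1/d}+kr^d/n)\lesssim n^{-2/p_0}.$$
By Cauchy–Schwarz, the first term is at most $(|K|/n)^{1/2}\big(n^{-1}\int_{W_n}Z_x^2\,dx\big)^{1/2}$ in absolute value. The second factor is bounded in $L^p$ by Jensen's inequality. So on $G$, the first term has $L^p$ norm $\lesssim n^{-1/p_0}$.

*Second term.* For $x\in W_n\setminus K$, the sets $\mathcal U_m$ and $\mathcal P$ agree on $b(x,r)$. Thus $Z_x\mathbf 1_{\{x\notin K\}}$ vanishes whenever $\mathcal P$ is $r$-stable at $x$. By (1), the second term has $L^p$ norm at most $Ce^{-cr}\le C/n$.

*Third term.* Let $\eta_x=D_xH(\mathcal P\cap(x+\Lambda_r))$. By (2) and $\mathbb E\xi_x=0$,
$$\|\xi_x-(\eta_x-\mathbb E\eta_x)\|_p\le Ce^{-cr}.$$
Apply (II) to the integrals of $\eta_x-\mathbb E\eta_x$ over the sets $Q_z\cap W_n$. This bounds the $L^p$ norm of the third term by $Cr^dn^{-1/2}+Ce^{-cr}\lesssim n^{-1/2}$.

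These three bounds prove (10).

**Step 3: conclusion.** The Chernoff bound gives $\mathbb P(G^c)\le2e^{-c\log^2n}$, so almost surely $G$ occurs for all large $n$. Since $p>p_0$, (10) and (III) give $R_n=O(n^{1/2-\varepsilon})$ a.s.

The variable $H(\mathcal U_n)$ is integrable, because it has the law of $H(\mathcal P_n)$ given $N=n$. It is also independent of $G$. Since $X(W_n)$ is centred,
$$\mathbb P(G)\,\mathbb ER_n=\mathbb E[\mathbf 1_GR_n]+\mathbb E[\mathbf 1_{G^c}X(W_n)].$$
The first term on the right is bounded by (10). By (5), the second is at most $C\sqrt{n\,\mathbb P(G^c)}=o(1)$ in absolute value. Hence $\mathbb ER_n=O(n^{1/2-\varepsilon})$. ∎

## 7. Krebs's models satisfy (H1)–(H3)

**Model (M1).** Here $\mathcal P$ is a.s. $S^*$-stable at $0$ for a constant $S^*$, which gives (H1). The growth condition of the model, a bound on $|H|$ as used in [10, Lemma A.2], gives $|H(\mu)|\le Ce^{C\#\mu}$ for $\mu\subset b(x,S^*)$.

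The restrictions of $\mathcal P_n$ and $\mathcal U_{n,m}$ to $b(x,S^*)$ have laws that are absolutely continuous with respect to the law of $\mathcal P\cap b(x,S^*)$. So these processes are also a.s. $S^*$-stable at $x$. Their add-one costs at $x$ are therefore bounded in absolute value by $Ce^{CM}$, where $M$ counts their points in the ball. For $m\le3n/2$, the variable $M$ is Poisson or binomial with bounded mean. In both cases $\mathbb Ee^{tM}\le\exp((e^t-1)\mathbb EM)$. This gives (H2) and (H3) for every $q$.

**Model (M2).** In either sampling scheme, the assumptions of this model include the following:

1. The bound (H3) for some $q>\max(2d,4)$. This is the uniform bounded moments condition of [10] for the sets $W_n-x$.
2. The polynomial bound $|H(\mu)|\le\nu(\operatorname{diam}\mu+\#\mu)^\nu$.
3. For i.i.d. uniform points $V_i$ in $Q_0$, the set $(\mathcal P_n\setminus Q_0)\cup\{V_1,\dots,V_j\}$ fails to be $r$-stable at $0$ with probability at most $Ce^{-cr}$, uniformly in $n$ and $j\ge0$.

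For (H1), choose $n$ with $b(0,r)\subset W_n$ and average item 3 over $j$ with Poisson(1) weights. For (H2), condition on $N_n$ and use items 1 and 2:
$$\mathbb E|D_xH(\mathcal P_n)|^q\le C+C\,\mathbb E\big[(n+N_n)^{\nu q}\,\mathbf 1_{\{|N_n-n|>n/2\}}\big].$$
The right side is bounded, by Cauchy–Schwarz and the Chernoff bound $\mathbb P(|N_n-n|>n/2)\le2e^{-cn}$ (see [3, Section 2.2]). ∎
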